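\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\nr}[1]{\Vert #1\Vert}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}

\title{Wave operators for commuting tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the generalized wave operators of two normal operators whose difference lies in the Lorentz ideal $\CC_2^-$ exist as strong limits, and that they all coincide. In 1981, Voiculescu proved the corresponding statement for commuting $n$-tuples and the ideal $\CC_n^-$ when $n\geq 3$, and the case $n=2$ was left as an open problem. Our theorem holds for every separable normed ideal except the trace class, for which it is false.

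We expand an operator along a tree of cylinder sets, as Julien and Putnam do for functions on a subshift, and obtain the wave operator as the limit of a martingale. The method also applies to trace class perturbations of purely unrectifiable spectra, and to representations of crossed products by subshifts.
\end{abstract}

\section{Introduction}

The theorem of Kato and Rosenblum concerns two self-adjoint operators $T$ and $T'$ whose difference is trace class. It says that $e^{-itT'}e^{itT}$ converges strongly on the absolutely continuous subspace of $T$ as $t\to\pm\infty$. The two limits, called the wave operators, are unitary equivalences between the absolutely continuous parts of $T$ and $T'$~\cite{Kat}. In general they are different.

Voiculescu found the analogue for $n$-tuples $\tau=(T_1,\ldots,T_n)$ of commuting self-adjoint operators~\cite{Voi79,Voi81}. The place of the trace class is taken by the Lorentz ideal $\CC_n^-$, which consists of the compact operators whose singular values satisfy $\sum_i s_i\, i^{1/n-1}<\infty$. Modulo any strictly larger normed ideal, every such tuple can be diagonalized. Suppose that $\tau'$ is a second commuting tuple, with $T_j-T_j'$ in $\CC_n^-$. Take any sequence of smooth functions $v_m$ of modulus one which tends weakly to zero on the absolutely continuous subspaces. For $n\geq3$, Voiculescu showed that the generalized wave operator
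\begin{equation}\label{eq:wave}
 W\xi=\lim_{m\to\infty}v_m(\tau')^*v_m(\tau)\xi
\end{equation}
exists for every absolutely continuous vector $\xi$, and does not depend on the sequence.

His argument needs the norm of a projection of rank $r$ to be $o(r^{1/2})$. This just fails for $n=2$, which is the case of a single normal operator. There he obtained intertwiners as weak limits, enough of them to make the absolutely continuous parts unitarily equivalent. Whether the strong results hold for $n=2$ is stated as an open problem in his survey~\cite[Section 7]{Voi18}. His extension to hybrid perturbations, where each $T_j$ has its own ideal, also works with weak limits~\cite{VoiH}.

We show that the answer is positive. In fact, $o(r^{1/2})$ can be replaced by $o(r)$, which holds in every normed ideal except the trace class.

Our use of cylinder sets follows the work of Julien and Putnam on spectral triples for subshifts~\cite{JP}, which builds on that of Christensen and Ivan~\cite{CI}. To study the Connes metric, they expand a function along the filtration by cylinder sets. For linearly recurrent subshifts, a bound on the commutator with the Dirac operator makes the tail of the expansion uniformly small. The initial part is finite-dimensional, and compactness follows. We exchange the roles of functions and operators: the functions $T_j$ are fixed, and we expand an operator $A$ whose commutators with them lie in the ideal. We divide the spectrum into cylinder sets, with spectral projections $P_w$, and consider the reverse martingale
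\[
 \Phi_k(A)=\sum_{\abs{w}=k}P_wAP_w .
\]
Its tail is again controlled by commutators, uniformly on the vectors $f(\tau)\xi$ with $\abs f\leq1$. Its initial part $A-\Phi_k(A)$ is compact away from the boundaries of the cylinders. So $A$ differs from the limit of the martingale by an operator which behaves compactly on these vectors, and this gives~\eqref{eq:wave}.

Several other ingredients are not ours. Absolute continuity relative to an ideal, its description by compact operators (Lemma~\ref{lem:singular}), and the use of a homomorphism on the commutant modulo the ideal are due to Voiculescu~\cite{Voi81,Voi18}. The estimates of Propositions~\ref{prop:frostman} and~\ref{prop:entropy} are essentially in~\cite{Voi79,DV,VoiH} and~\cite{Voi91}, and we include short proofs for completeness. For commuting tuples, the unitary equivalence of absolutely continuous parts is known in considerable generality; besides the papers just cited, see Voigt~\cite{Voigt} and Xia~\cite{Xia98,Xia00}. What is new for these tuples is the strong convergence along arbitrary sequences, and the martingale formula for the limit. Finally, the averaging in Section~\ref{ssec:wave-subshift} is modelled on an argument of de Cornulier, Tessera and Valette for cocycles of sublinear growth~\cite{CTV}.

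Section 2 reviews absolute continuity and describes our two classes of examples. In Section 3 we construct the martingale and prove that it converges, under a hypothesis on its commutators. In Section 4 we verify this hypothesis and obtain the wave operators.

\subsection*{Summary of the main results}

Consider two representations of a $C^*$-algebra whose values on the generators differ by elements of separable normed ideals, none of which is the trace class. Then the wave operators given by weakly null sequences of central unitaries exist strongly on the subspace which is absolutely continuous relative to these ideals. They all equal $\lim_k\sum_{\abs w=k}P'_wP_w$ (Theorem~\ref{thm:main}). In particular, \eqref{eq:wave} holds for all $n\geq2$, for Borel functions $v_m$, and for hybrid perturbations (Corollary~\ref{cor:lebesgue}). The case $n=2$ solves Voiculescu's problem.

For trace class perturbations of commuting tuples, the same conclusion holds on the part of this subspace whose spectral measure vanishes on all Lipschitz curves (Theorem~\ref{thm:trace}).

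The crossed product of a subshift may have no centre. An averaged form of the martingale still shows that the absolutely continuous part of a representation is invariant under perturbation (Theorem~\ref{thm:subshift}). As a consequence, an ergodic measure of positive entropy is determined by its representation modulo the Macaev ideal (Corollary~\ref{cor:entropy}).

\section{Absolute continuity}

All Hilbert spaces are separable. We write $s_1(K)\geq s_2(K)\geq\cdots$ for the singular values of a compact operator $K$, and $\bar s_m(K)$ for the average of the first $m$ of them.

By a \emph{normed ideal} we mean a symmetrically normed ideal $(\JJ,\abs{\cdot}_\JJ)$ which is separable, that is, in which the finite rank operators are dense. Let $\varphi_\JJ(r)$ be the norm of a projection of rank $r$, with $\varphi_\JJ(1)=1$. We use the following standard facts~\cite[Chapter III]{GK}. We have $\nr K\leq\abs K_\JJ$ and $\abs{AKB}_\JJ\leq\nr A\,\abs K_\JJ\nr B$. If $\bar s_m(K)\leq\bar s_m(K')$ for all $m$, then $\abs K_\JJ\leq\abs{K'}_\JJ$. If $\JJ$ is not the trace class $(\CC_1,\abs\cdot_1)$, then
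\begin{equation}\label{eq:sublinear}
 \lim_{r\to\infty}\varphi_\JJ(r)/r=0 .
\end{equation}
The Lorentz ideal $\CC_p^-$, $1<p\leq\infty$, has the norm $\sum_i s_i(K)\,i^{1/p-1}$. For $p=\infty$ it is called the Macaev ideal.

Fix a tuple $\tau=(T_1,\ldots,T_n)$ of bounded self-adjoint operators on $\HH$, not necessarily commuting, and normed ideals $\JJ_1,\ldots,\JJ_n$. Little is lost on a first reading by taking the ideals to be equal. Let $\EE(\tau)$ be the $*$-algebra of bounded operators $A$ with $[A,T_j]\in\JJ_j$ for all $j$, and put
\[
 L(A)=\max_j\abs{[A,T_j]}_{\JJ_j} .
\]
Then $L(A^*)=L(A)$ and $L(AB)\leq L(A)\nr B+\nr A L(B)$. Every element of $\EE(\tau)$ commutes with the unital $C^*$-algebra $C^*(\tau)$ modulo compact operators.

\begin{defn}
For $\xi$ in $\HH$ and $\delta\geq0$, let
\[
 \omega_\xi(\delta)=\sup\{\nr{B\xi}\mid B\in\EE(\tau)\text{ compact},\ \nr B\leq1,\ L(B)\leq\delta\}.
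\]
The \emph{absolutely continuous subspace} relative to the ideals $\JJ_j$ is the set $\HH_a(\tau)$ of all $\xi$ such that $\omega_\xi(\delta)\to0$ as $\delta\to0$.
\end{defn}

Call a bounded sequence of compact operators $B_k$ \emph{quasicentral} if $L(B_k)\to0$. Then $\xi$ is in $\HH_a(\tau)$ exactly when $B_k\xi\to0$ for every such sequence. So $\HH_a(\tau)$ is a closed subspace, and we denote its projection by $\Pi$.

The usual definition is phrased differently. A projection commuting with $\tau$ is \emph{singular} if it is the strong limit of a quasicentral sequence of positive contractions of finite rank. This means that Voiculescu's quasicentral modulus of $\tau$ vanishes on its range. The two definitions agree.

\begin{lemma}[Voiculescu]\label{lem:singular}
The space $\HH_a(\tau)$ is the intersection of the kernels of the singular projections.
\end{lemma}

\begin{proof}
Singular projections clearly vanish on $\HH_a(\tau)$. If $\xi$ is not in $\HH_a(\tau)$, there is a quasicentral sequence with $\nr{B_k\xi}\geq1$. A weak limit point $S$ of $B_k^*B_k$ is positive, commutes with $\tau$, and satisfies $S\xi\neq0$. Taking convex combinations, we find a quasicentral sequence $S_k\geq0$ which tends to $S$ strongly.

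Let $g:\R\to[0,1]$ be smooth, with compact support in $(0,\infty)$. Then $g(S_k)$ has finite rank and tends strongly to $g(S)$. Duhamel's formula gives $L(e^{itS_k})\leq\abs tL(S_k)$, so $L(g(S_k))\to0$ by Fourier inversion. Letting $g$ increase to the characteristic function of $(0,\infty)$ and taking a diagonal sequence, we see that the support projection of $S$ is singular. It does not vanish on $\xi$.
\end{proof}

\begin{lemma}\label{lem:reducing}
The projection $\Pi$ commutes with $\tau$ and with every operator which commutes with $\tau$. For two tuples, $\HH_a(\tau\oplus\tau')=\HH_a(\tau)\oplus\HH_a(\tau')$.
\end{lemma}

\begin{proof}
Let $B_k$ be quasicentral and let $\xi$ be in $\HH_a(\tau)$. Then $B_kT_j\xi=T_jB_k\xi+[B_k,T_j]\xi$ tends to zero. If $R$ commutes with $\tau$, then $B_kR$ is quasicentral, so $B_kR\xi\to0$. The same holds for $R^*$, and this proves the first statement.

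The coordinate projections commute with $\tau\oplus\tau'$. So it remains to see that $\xi\oplus0$ is in $\HH_a(\tau\oplus\tau')$ if and only if $\xi$ is in $\HH_a(\tau)$. In one direction, use the sequences $B_k\oplus0$. In the other, compress $B_k^*B_k$ to the first summand.
\end{proof}

We will find absolutely continuous vectors by estimating
\[
 d(\xi)=\sup\{\abs{\langle B\xi,\xi\rangle}\mid B\in\EE(\tau)\text{ compact},\ L(B)\leq1\}.
\]
For a unit vector this is a Connes distance~\cite{Con}. It is the distance, for the seminorm $L$ on the unitization of the compact operators, from the vector state of $\xi$ to the state at infinity. Applying the definition to $B^*B$ gives
\begin{equation}\label{eq:omega-d}
 \omega_\xi(\delta)^2\leq2\delta\,d(\xi)
\end{equation}
when $d(\xi)$ is finite, so every such $\xi$ is in $\HH_a(\tau)$. Both of our estimates of $d(\xi)$ use the next lemma.

\begin{lemma}\label{lem:trace}
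If $K$ is compact, $\abs Y_1\leq1$ and $\nr Y\leq c/m$, then $\abs{\Tr(KY)}\leq(c+1)\bar s_m(K)$.
\end{lemma}

\begin{proof}
We have $\abs{\Tr(KY)}\leq\sum_is_i(K)s_i(Y)$. The terms with $i\leq m$ contribute at most $c\,\bar s_m(K)$, and the others at most $s_m(K)$.
\end{proof}

\subsection{Commuting tuples}

Suppose that the $T_j$ commute. Each vector $\xi$ has a spectral measure $\mu_\xi$ on $\R^n$. We write $\HH_{ac}(\tau)$ for the space of vectors for which $\mu_\xi$ is absolutely continuous with respect to Lebesgue measure.

\begin{prop}\label{prop:frostman}
Let $\JJ_j=\CC_{p_j}^-$ with $1<p_j<\infty$. Suppose there is a constant $c$ such that, for all $r>0$, every box with sides $r^{1/p_1},\ldots,r^{1/p_n}$ parallel to the axes has $\mu_\xi$-measure at most $cr$. Then $d(\xi)$ is finite. In particular, if $\sum_j1/p_j=1$, then $\HH_{ac}(\tau)\subset\HH_a(\tau)$.
\end{prop}

\begin{proof}
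We may assume that $\nr\xi=1$. Let $g_1,\ldots,g_n$ be independent standard Gaussian variables. For $t\geq0$, put
\[
 \xi_t=\exp\Big(i\sum_jt^{1/p_j}g_jT_j\Big)\xi,\qquad
 Y_{0,t}=\mathbb E(\xi_t\otimes\xi_t^*),\qquad
 Y_{j,t}=\mathbb E(g_j\,\xi_t\otimes\xi_t^*).
\]
These operators have trace norm at most one. They are supported on the cyclic subspace of $\xi$, which we identify with $L^2(\mu_\xi)$. Their kernels are $e^{-\abs z^2/2}$ and $iz_je^{-\abs z^2/2}$, where $z_l=t^{1/p_l}(x_l-y_l)$. Tile $\R^n$ by boxes with sides $t^{-1/p_l}$. Each has measure at most $c/t$, so the Schur test gives a constant $C$ with $\nr{Y_{j,t}}\leq C/\lceil t\rceil$ for $0\leq j\leq n$ and $t>0$.

Let $B\in\EE(\tau)$ be compact, and put $K_j=[B,T_j]$ and $F(t)=\Tr(BY_{0,t})$. Then $F(0)=\langle B\xi,\xi\rangle$, and $F(t)\to0$ as $t\to\infty$ by Lemma~\ref{lem:trace}. For $t>0$ we have
\[
 F'(t)=i\sum_jp_j^{-1}t^{1/p_j-1}\Tr(K_jY_{j,t}).
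\]
We integrate over each interval $[m-1,m]$, using Lemma~\ref{lem:trace} and the inequality $m^{1/p}-(m-1)^{1/p}\leq m^{1/p-1}$. This gives
\[
 \abs{\langle B\xi,\xi\rangle}\leq(C+1)\sum_j\sum_{m\geq1}m^{1/p_j-2}\sum_{l\leq m}s_l(K_j)
 \leq C'\sum_j\sum_{l\geq1}l^{1/p_j-1}s_l(K_j),
\]
where the last step uses $p_j>1$. So $d(\xi)\leq nC'$.

If $\sum_j1/p_j=1$, the hypothesis holds whenever $\mu_\xi$ has a bounded density. Such vectors are dense in $\HH_{ac}(\tau)$.
\end{proof}

\subsection{Subshifts}\label{ssec:subshift}

Let $X\subset\mathcal A^\Z$ be a subshift on a finite alphabet, with shift $\sigma$. Consider a unital representation of the crossed product $C(X)\rtimes\Z$, with unitary $u$ satisfying $u^*fu=f\circ\sigma$. Let $X_k$ be the set of words of length $k$ in $X$. For $w$ in $X_k$, let $P_w$ be the projection corresponding to the cylinder set $U(w)=\{x\mid x_0\cdots x_{k-1}=w\}$, and put $\Phi_k(A)=\sum_{w\in X_k}P_wAP_w$.

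In this setting, $\tau$ always consists of the real and imaginary parts of $u$ and the projections $P_a$, $a\in\mathcal A$, and all the ideals are equal. A $\sigma$-invariant probability measure $\mu$ gives the representation on $L^2(X,\mu)$ which is studied in~\cite{JP}.

\begin{prop}\label{prop:entropy}
If $\mu$ is ergodic and has entropy $h>0$, then all of $L^2(X,\mu)$ is absolutely continuous relative to the Macaev ideal.
\end{prop}

\begin{proof}
Put $m_k=\lceil e^{hk/2}\rceil$. By the Shannon--McMillan--Breiman theorem and Egorov's theorem, there are a set $Z$ of positive measure and a constant $c$ such that $\mu(Z\cap U(w))\leq c/m_k$ for all $k$ and all $w$ in $X_k$. Let $\xi$ be the characteristic function of $Z$, and let $Y_k=u^k\Phi_k(\xi\otimes\xi^*)u^{-k}$. Then
\[
 \abs{Y_k}_1\leq1,\qquad\nr{Y_k}\leq c/m_k,\qquad Y_{k+1}=u\Phi_1(Y_k)u^* .
\]
Let $B$ be compact with $L(B)\leq1$. The operator
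\[
 K=B-\Phi_1(u^*Bu)=\sum_a[B,P_a]P_a+\Phi_1(B-u^*Bu)
\]
has Macaev norm at most $\#\mathcal A+2$. We have $\Tr(BY_k)-\Tr(BY_{k+1})=\Tr(KY_k)$, and $\Tr(BY_k)\to0$ by Lemma~\ref{lem:trace}. Since $m_k$ grows geometrically, the same lemma gives
\[
 \abs{\langle B\xi,\xi\rangle}\leq(c+1)\sum_k\bar s_{m_k}(K)\leq C\sum_ls_l(K)/l .
\]
So $d(\xi)$ is finite and $\Pi\neq0$. The representation is irreducible because $\mu$ is ergodic, and therefore $\Pi=1$.
\end{proof}

\section{Martingales}\label{sec:martingale}

In this section we are given a compact metric space $X$ and a unital $*$-homomorphism from $C(X)$ to the centre of $C^*(\tau)$. For a commuting tuple, $X$ will be the joint spectrum. Let $E$ be the associated spectral measure on $X$, and let $\mu$ be a probability measure with the same null sets. We use the same symbol for a bounded Borel function on $X$ and for the operator it defines. These operators commute with $\tau$, and with everything that commutes with $\tau$.

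Every point of $X$ is the centre of arbitrarily small balls with $\mu$-null boundary. So we can choose finite Borel partitions $\{U(w)\mid w\in X_k\}$, $k\geq0$, with the following properties: the first is trivial, each refines the one before, the diameters tend to zero, and all the boundaries are $\mu$-null. We think of $X_k$ as the words of length $k$, and call the $U(w)$ cylinder sets. In $\R^n$, the dyadic cubes of almost any translated grid will do.

Put $P_w=E(U(w))$ and
\[
 \Phi_k(A)=\sum_{w\in X_k}P_wAP_w .
\]
This is the average of $vAv$ over all the functions $v=\sum_{w\in X_k}\pm P_w$. Hence $\Phi_k$ is contractive for the operator norm and for the norm of every normed ideal. We also have $\Phi_l\Phi_k=\Phi_l$ for $l\geq k$, and
\begin{equation}\label{eq:commute}
 [\Phi_k(A),T_j]=\Phi_k([A,T_j]).
\end{equation}

The first lemma deals with the initial part of the martingale, and the second with its tail.

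\begin{lemma}\label{lem:head}
Let $A$ be in $\EE(\tau)$ and $\xi$ in $\HH$. Let $f_m$ be Borel functions with $\abs{f_m}\leq1$ such that $f_m\xi\to0$ weakly. Then, for each $k$,
\[
 \lim_{m\to\infty}\nr{(A-\Phi_k(A))f_m\xi}=0 .
\]
\end{lemma}

\begin{proof}
Let $\eps>0$. Since the boundaries are null, there are compact sets $Z_w$ in the interiors of the sets $U(w)$, $w\in X_k$, whose union $Z$ satisfies $\nr{\xi-E(Z)\xi}\leq\eps$. Choose $h_w$ in $C(X)$ equal to one on $Z_w$ and to zero outside $U(w)$. Then
\[
 (A-\Phi_k(A))E(Z)=\sum_w(1-P_w)AE(Z_w)=\sum_w(1-P_w)[A,h_w]E(Z_w).
\]
This operator is compact, so it sends $f_m\xi$ to a sequence tending to zero in norm. As $\nr{(1-E(Z))f_m\xi}\leq\eps$, the upper limit of the sequence in the statement is at most $2\nr A\eps$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $A$ be in $\EE(\tau)$ with $\nr A\leq1$, and let $\xi$ be in $\HH$. For every $l\geq0$ and every Borel function $f$ with $\abs f\leq1$,
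\[
 \nr{(\Phi_l(A)-A)f\xi}\leq2\omega_\xi(L(A)).
\]
\end{lemma}

\begin{proof}
Let $h$ be in $C(X)$ with $\abs h\leq1$. The operator $B=\frac12[A,h]f$ is compact and has norm at most one. Since $h$ and $f$ commute with $\tau$, we have $[B,T_j]=\frac12[[A,T_j],h]f$, and so $L(B)\leq L(A)$. Therefore
\[
 \nr{[A,h]f\xi}\leq2\omega_\xi(L(A)).
\]
By Lusin's theorem, each $v=\sum_{w\in X_l}\pm P_w$ is a strong limit of such functions $h$. So the same bound holds for $[A,v]f\xi$. Finally, $\Phi_l(A)-A$ is the average of the operators $vAv-A=v[A,v]$.
\end{proof}

What matters here is that the bound depends on neither $l$ nor $f$. We will apply it with $\Phi_k(A)$ in place of $A$, and this calls for the following condition.

\begin{defn}\label{def:good}
A Borel set $\Omega\subset X$ is \emph{admissible} if it contains no atom of $\mu$ and $L\big(\Phi_k(AE(\Omega))\big)\to0$ as $k\to\infty$, for every $A$ in $\EE(\tau)$.
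\end{defn}

\begin{thm}\label{thm:martingale}
Let $\Omega$ be admissible, and put $P=E(\Omega)\Pi$.
\begin{enumerate}
\item For $A$ in $\EE(\tau)$, the operators $\Phi_k(A)P$ converge strongly to an operator $\Psi(A)$ which commutes with $\tau$. If $\nr A\leq1$, $\xi\in P\HH$, and $f$ is Borel with $\abs f\leq1$, then
\begin{equation}\label{eq:rate}
 \nr{(\Psi(A)-\Phi_k(A))f\xi}\leq2\omega_\xi\Big(L\big(\Phi_k(AE(\Omega))\big)\Big).
\end{equation}
\item If $\xi$ is in $P\HH$, and $f_m$ is a uniformly bounded sequence of Borel functions such that $f_m\xi\to0$ weakly, then $\nr{(A-\Psi(A))f_m\xi}\to0$.
\item The map $\Psi$ is a $*$-homomorphism, and $\Psi(R)=RP$ whenever $R$ commutes with $\tau$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\nr A\leq1$. Put $A_k=\Phi_k(AE(\Omega))=\Phi_k(A)E(\Omega)$. For $l\geq k$ we have $\Phi_l(A_k)=A_l$. If $\xi$ is in $P\HH$, then $E(\Omega)f\xi=f\xi$, so Lemma~\ref{lem:tail} applied to $A_k$ gives
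\[
 \nr{(\Phi_l(A)-\Phi_k(A))f\xi}\leq2\omega_\xi(L(A_k)).
\]
The right-hand side tends to zero, because $\Omega$ is admissible and $\xi$ is in $\HH_a(\tau)$. Taking $f=1$ proves the strong convergence, and letting $l\to\infty$ proves~\eqref{eq:rate}. The limit commutes with $\tau$, since $[\Phi_k(A)P,T_j]=[A_k,T_j]P$ tends to zero in norm.

For the second part, we may assume that $\abs{f_m}\leq1$. Write $A-\Psi(A)$ as the sum of $A-\Phi_k(A)$ and $\Phi_k(A)-\Psi(A)$. By Lemma~\ref{lem:head} and~\eqref{eq:rate},
\[
 \limsup_{m\to\infty}\nr{(A-\Psi(A))f_m\xi}\leq2\omega_\xi(L(A_k))
\]
for every $k$. Now let $k\to\infty$.

For the third part, we may assume that $\mu(\Omega)>0$. As there are no atoms in $\Omega$, we can choose Borel functions $r_m:X\to\{\pm1\}$ which are independent and have mean zero for the normalized restriction of $\mu$ to $\Omega$. They tend to zero weak-$*$ in $L^\infty(\Omega,\mu)$, so $r_m\xi\to0$ weakly for every $\xi$ in $P\HH$. Since $\Psi(A)$ commutes with $\tau$, it commutes with $r_m$ and, by Lemma~\ref{lem:reducing}, with $P$. The second part now shows that $r_mAr_mP\to\Psi(A)$ strongly. From $r_mABr_m=(r_mAr_m)(r_mBr_m)$ we get $\Psi(AB)=\Psi(A)\Psi(B)$. Also $\Psi(A)$ is the weak limit of $Pr_mAr_mP$, so $\Psi(A^*)=\Psi(A)^*$. Finally, if $R$ commutes with $\tau$, then $\Phi_k(R)=R$ for all $k$.
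\end{proof}

\section{Wave operators}

We now compare two tuples by applying Theorem~\ref{thm:martingale} to their direct sum. In view of~\eqref{eq:commute}, the question is whether $\Phi_k$ makes the commutators small. Outside the trace class it does so because it spreads their singular values. In the trace class the answer depends on the geometry of the spectrum.

\subsection{Technical preliminaries}

Let $\mathfrak A$ be a unital $C^*$-algebra generated by self-adjoint elements $a_1,\ldots,a_n$, and let $C(X)$ be a unital subalgebra of its centre. Let $\rho$ and $\rho'$ be unital representations of $\mathfrak A$ on $\HH$. Put $T_j=\rho(a_j)$ and $T'_j=\rho'(a_j)$, and assume that
\[
 T_j-T_j'\in\JJ_j,\qquad1\leq j\leq n .
\]
We extend $\rho$ and $\rho'$ to the bounded Borel functions on $X$, and write $E$ and $E'$ for their spectral measures. The measure $\mu$ and the cylinder sets are chosen for $E\oplus E'$, and we put $P_w=E(U(w))$ and $P'_w=E'(U(w))$. For two commuting tuples, we take $\mathfrak A=C(X)$, where $X$ is the union of their joint spectra.

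\begin{defn}\label{def:wave}
Let $\HH_0$ and $\HH_0'$ be reducing subspaces for $\tau$ and $\tau'$. A unitary $W:\HH_0\to\HH_0'$ is a \emph{universal wave operator} if the following hold for all $\xi$ in $\HH_0$.
\begin{enumerate}
\item $WT_j\xi=T_j'W\xi$ for all $j$.
\item $W\xi=\lim_{k\to\infty}\sum_{w\in X_k}P_w'P_w\xi$.
\item If $f_m$ is a uniformly bounded sequence of Borel functions on $X$ and $\rho(f_m)\xi\to0$ weakly, then $\nr{\rho(f_m)\xi-\rho'(f_m)W\xi}\to0$.
\end{enumerate}
\end{defn}

When the $f_m$ have modulus one, the third condition says that $\rho'(f_m)^*\rho(f_m)\xi\to W\xi$ in norm. So all the generalized wave operators exist on $\HH_0$ and are equal to $W$.

\begin{prop}\label{prop:two}
If $\Omega$ is admissible for $\tau\oplus\tau'$, there is a universal wave operator from $\HH_0=E(\Omega)\HH_a(\tau)$ onto $\HH_0'=E'(\Omega)\HH_a(\tau')$. If $\xi$ is in $\HH_0$ and $d(\xi)$ is finite, then for all $k\geq0$,
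\[
 \Big\Vert W\xi-\sum_{w\in X_k}P_w'P_w\xi\Big\Vert^2\leq8\,d(\xi)\max_j\Big\vert\sum_{w\in X_k}P_w'(T_j-T_j')P_w\Big\vert_{\JJ_j}.
\]
\end{prop}

\begin{proof}
On $\HH\oplus\HH$, let
\[
 A=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad\text{so that}\qquad
 [A,T_j\oplus T_j']=\begin{pmatrix}0&0\\T_j-T_j'&0\end{pmatrix}.
\]
Thus $A$ is in $\EE(\tau\oplus\tau')$. By Lemma~\ref{lem:reducing}, the projection $P$ of Theorem~\ref{thm:martingale} has range $\HH_0\oplus\HH_0'$. The operators $A^*A$ and $AA^*$ are the coordinate projections, which commute with $\tau\oplus\tau'$. By the third part of that theorem, $\Psi(A)$ is a partial isometry with initial space $\HH_0\oplus0$ and final space $0\oplus\HH_0'$. Let $W$ be the corresponding unitary.

The only non-zero entry of $\Phi_k(A)$ is $\sum_wP_w'P_w$. So the first part of the theorem gives the first two conditions of Definition~\ref{def:wave}, and the second part gives the third. The estimate follows from~\eqref{eq:rate} and~\eqref{eq:omega-d}, since compression to the first summand shows that $d(\xi\oplus0)\leq d(\xi)$.
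\end{proof}

\subsection{Ideals other than the trace class}

\begin{thm}\label{thm:main}
Suppose that none of the ideals $\JJ_j$ is the trace class. Let $\HH_0$ consist of the vectors in $\HH_a(\tau)$ whose spectral measure on $X$ has no atoms, and define $\HH_0'$ in the same way from $\tau'$. Then there is a universal wave operator from $\HH_0$ onto $\HH_0'$. For commuting tuples, $\HH_0=\HH_a(\tau)$ and $\HH_0'=\HH_a(\tau')$.
\end{thm}

The proof rests on one lemma, which we state in the notation of Section~\ref{sec:martingale}.

\begin{lemma}\label{lem:spread}
Let $\JJ$ be a normed ideal other than the trace class, and suppose that $\Omega$ contains no atom of $\mu$. Then $\abs{\Phi_k(KE(\Omega))}_\JJ\to0$ for every $K$ in $\JJ$.
\end{lemma}

\begin{proof}
The maps $\Phi_k$ are contractions of $\JJ$, and the finite rank operators are dense. So it is enough to consider $KE(\Omega)=\eta\otimes\zeta^*$, where $\eta$ and $\zeta$ are unit vectors and $\zeta$ is in $E(\Omega)\HH$. The singular values of
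\[
 \Phi_k(\eta\otimes\zeta^*)=\sum_{w\in X_k}P_w\eta\otimes(P_w\zeta)^*
\]
are the numbers $\nr{P_w\eta}\,\nr{P_w\zeta}$. Their sum is at most one, by the Cauchy--Schwarz inequality. Their maximum tends to zero, because the spectral measure of $\zeta$ has no atoms and the diameters of the cylinder sets tend to zero.

Fix $r$. Once the maximum is at most $1/r$, the sum of the first $m$ singular values is at most $\min(m/r,1)$. This is the corresponding sum for $1/r$ times a projection of rank $r$. Hence $\abs{\Phi_k(\eta\otimes\zeta^*)}_\JJ\leq\varphi_\JJ(r)/r$ for all large $k$, and we conclude by~\eqref{eq:sublinear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega$ be the complement of the countable set of atoms of $\mu$. Then $\HH_0=E(\Omega)\HH_a(\tau)$ and $\HH_0'=E'(\Omega)\HH_a(\tau')$. By~\eqref{eq:commute} and Lemma~\ref{lem:spread}, applied to each commutator in its own ideal, $\Omega$ is admissible for $\tau\oplus\tau'$. So Proposition~\ref{prop:two} applies.

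For a commuting tuple, the atoms correspond to joint eigenvectors. The projection onto a joint eigenvector has rank one and commutes with the tuple, so it vanishes on the absolutely continuous subspace.
\end{proof}

We can now answer Voiculescu's question.

\begin{cor}\label{cor:lebesgue}
Let $n\geq2$, and let $\tau$ and $\tau'$ be commuting $n$-tuples with $T_j-T_j'$ in $\CC_{p_j}^-$, where $1<p_j<\infty$ and $\sum_j1/p_j=1$. There is a unitary $W:\HH_{ac}(\tau)\to\HH_{ac}(\tau')$, intertwining the two tuples, such that
\[
 \lim_{m\to\infty}\nr{v_m(\tau')^*v_m(\tau)\xi-W\xi}=0
\]
whenever $\xi$ is in $\HH_{ac}(\tau)$, the $v_m$ are Borel functions of modulus one, and $v_m(\tau)\xi\to0$ weakly.

In particular, let $N$ and $N'$ be bounded normal operators with $N-N'$ in $\CC_2^-$. Then, for $\xi$ in $\HH_{ac}(N)$,
\[
 W\xi=\lim_{\abs z\to\infty}e^{-i\operatorname{Re}(zN')}e^{i\operatorname{Re}(zN)}\xi .
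\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop:frostman}, $\HH_{ac}(\tau)\subset\HH_a(\tau)$, and likewise for $\tau'$. The unitary of Theorem~\ref{thm:main} preserves the spectral measures of vectors, so it maps $\HH_{ac}(\tau)$ onto $\HH_{ac}(\tau')$. For the last statement, take real and imaginary parts, with $p_1=p_2=2$, and use the Riemann--Lebesgue lemma.
\end{proof}

Proposition~\ref{prop:frostman} also shows that Theorem~\ref{thm:main} covers perturbations in $\CC_p^-$ of spectral measures which give mass $O(r^p)$ to balls of radius $r$, for every real $p>1$. The condition $\varphi_\JJ(r)=o(r^{1/2})$ allows only $p>2$.

The restriction to finitely many generators is only for convenience. For a sequence of generators, let $L(A)=\sum_j2^{-j}\min(1,\abs{[A,T_j]}_{\JJ_j})$. The proof of Theorem~\ref{thm:main} estimates each commutator separately, and so it is unchanged.

\subsection{The trace class}

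The trace class has to be excluded from Theorem~\ref{thm:main}, since the two wave operators of Kato and Rosenblum may differ. The next theorem shows that for commuting tuples the only obstruction is spectrum on curves. Let $\HH_u(\tau)$ be the space of vectors whose spectral measure vanishes on every Lipschitz curve in $\R^n$.

\begin{thm}\label{thm:trace}
Let $\tau$ and $\tau'$ be commuting tuples with $T_j-T_j'$ in $\JJ_j=\CC_1$ for all $j$. There is a universal wave operator from $\HH_a(\tau)\cap\HH_u(\tau)$ onto $\HH_a(\tau')\cap\HH_u(\tau')$.
\end{thm}

For the two lemmas below, we return to a single commuting tuple and the notation of Section~\ref{sec:martingale}. By the spectral theorem, $\HH$ is a reducing subspace of $L^2(X,\mu;\ell^2)$, on which $T_j$ is multiplication by $x_j$. We extend other operators on $\HH$ by zero. A trace class operator $K$ is a product of two Hilbert--Schmidt operators, so it has a kernel
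\begin{equation}\label{eq:kernel}
 K(x,y)=a(x)b(y)^*,
\end{equation}
where $a$ and $b$ are square integrable functions on $X$ with values in the Hilbert--Schmidt operators on $\ell^2$.

\begin{lemma}\label{lem:diagonal}
If $K$ is given by~\eqref{eq:kernel}, then $\abs{\Phi_k(K)}_1\to\int\abs{K(x,x)}_1\,d\mu(x)$.
\end{lemma}

\begin{proof}
Each side is the norm of an expression which is sesquilinear in $(a,b)$ and bounded by $\nr a_2\nr b_2$. So it is enough to treat a dense set of functions. We may therefore suppose that $a$ and $b$ are constant on the cylinder sets of some level. For $k$ beyond that level, $w\in X_k$ and $x\in U(w)$, the trace norm of $P_wKP_w$ is $\mu(U(w))\abs{K(x,x)}_1$. The two sides are then equal.
\end{proof}

\begin{lemma}\label{lem:unrectifiable}
If $\mu(\Omega\cap\Gamma)=0$ for every Lipschitz curve $\Gamma$, then $\Omega$ is admissible for the trace class.
\end{lemma}

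\begin{proof}
Every point lies on a curve, so $\Omega$ contains no atom. Let $A$ be in $\EE(\tau)$ and put $K_j=[AE(\Omega),T_j]$. Choose kernels $K_j(x,y)=a_j(x)b_j(y)^*$. Since $K_j=K_jE(\Omega)$, we may take $b_j$ to vanish outside $\Omega$. By~\eqref{eq:commute} and Lemma~\ref{lem:diagonal}, we must show that $K_j(x,x)=0$ almost everywhere.

Suppose that this fails for some $j$. By Lusin's theorem, there is a compact set $Z\subset\Omega$ of positive measure on which $K_j(x,x)\neq0$ and all the functions $a_l$ and $b_l$ are continuous. We may assume that $Z$ is the support of $\mu|_Z$. All the kernels are then continuous on $Z\times Z$ for the trace norm.

Since $T_j$ and $T_l$ commute, $[K_j,T_l]=[K_l,T_j]$. That is,
\[
 (y_l-x_l)K_j(x,y)=(y_j-x_j)K_l(x,y)
\]
almost everywhere, and hence everywhere on $Z\times Z$. Fix a point of $Z$. It has a neighbourhood $V$ in $Z$ such that $\abs{K_j(x,y)}_1$ is bounded below on $V\times V$ by a positive number. As the kernels $K_l$ are bounded there, we obtain a constant $C$ with
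\[
 \abs{y_l-x_l}\leq C\abs{y_j-x_j},\qquad x,y\in V,\quad1\leq l\leq n .
\]
So $V$ lies on the graph of a Lipschitz function of the $j$th coordinate. But $\mu(V)>0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Among the countable unions of Lipschitz curves, choose one of largest $\mu$-measure, and let $\Omega$ be its complement in $X$. Then $\Omega$ meets every Lipschitz curve in a null set. Hence $E(\Omega)\HH=\HH_u(\tau)$ and $E'(\Omega)\HH=\HH_u(\tau')$. Now apply Lemma~\ref{lem:unrectifiable} to $\tau\oplus\tau'$, and then Proposition~\ref{prop:two}.
\end{proof}

\subsection{Subshifts}\label{ssec:wave-subshift}

We use the notation of Section~\ref{ssec:subshift}. The cylinder projections are no longer central, so~\eqref{eq:commute} fails. Its substitute is the fact which gives Julien and Putnam a bounded commutator $[D,u]$: the shift moves the window of a cylinder set by only one place. We will average over the position of the window.

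\begin{thm}\label{thm:subshift}
Let $\JJ$ be a normed ideal other than the trace class. Consider two representations of $C(X)\rtimes\Z$ on $\HH$ such that $u-u'$ and all $P_a-P_a'$ are in $\JJ$. Then the limit
\[
 W\xi=\lim_{k\to\infty}\frac1k\sum_{l=0}^{k-1}\sum_{w\in X_k}(u')^lP_w'P_wu^{-l}\xi
\]
exists for all $\xi$ in $\HH_a(\tau)$. It defines a unitary from $\HH_a(\tau)$ onto $\HH_a(\tau')$ which intertwines the representations.
\end{thm}

We first work with one representation. Identify $\mathcal A$ with $\Z/q\Z$ and put $z=\sum_ae^{2\pi ia/q}P_a$.

\begin{lemma}\label{lem:words}
For $A$ in $\EE(\tau)$, we have $\abs{[A,v]}_\JJ=o(k)$, uniformly over the products $v$ of at most $k$ factors $u^{\pm1}$, $z^{\pm1}$.
\end{lemma}

\begin{proof}
Let $\eps>0$. There is an $r$ such that the commutator of $A$ with each of the four factors is within $\eps$, in $\JJ$, of an operator of rank at most $r$. By the Leibniz rule, $[A,v]=F+R$, where $F$ has rank at most $kr$ and $\abs R_\JJ\leq k\eps$. If $Q$ is the projection onto the range of $F$, then $[A,v]=Q[A,v]+(1-Q)R$. Hence
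\[
 \abs{[A,v]}_\JJ\leq2\nr A\varphi_\JJ(kr)+k\eps,
\]
and we conclude by~\eqref{eq:sublinear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subshift}]
For $A$ in $\EE(\tau)$, put
\[
 \Theta_k(A)=\frac1k\sum_{l=0}^{k-1}u^l\Phi_k(A)u^{-l}.
\]
The operator $\Phi_k(A)$ is the average of $v^*Av$ over the unitaries $v=\prod_{l<k}u^{-l}z^{m_l}u^l$ with $0\leq m_l<q$. After cancellation, each of these is a product of at most $(q+2)k$ factors. So $\Theta_k(A)-A$ is compact, and $\abs{\Phi_k(A)-A}_\JJ=o(k)$ by Lemma~\ref{lem:words}.

For $0\leq l<k$, the operator $\Phi_k(A)$ commutes with $u^{-l}P_au^l$. Hence $\Theta_k(A)$ commutes with every $P_a$. Moreover, by telescoping,
\[
 \abs{u\Theta_k(A)u^*-\Theta_k(A)}_\JJ=\frac1k\abs{u^k\Phi_k(A)u^{-k}-\Phi_k(A)}_\JJ
 \leq\frac{2\abs{\Phi_k(A)-A}_\JJ+\abs{[A,u^k]}_\JJ}{k}.
\]
This tends to zero, so $L(\Theta_k(A))\to0$.

The operators $\Theta_k(A)-\Theta_{k'}(A)$ are compact and uniformly bounded, and their seminorms tend to zero as $k,k'\to\infty$. So $\Theta_k(A)\Pi$ converges strongly to an operator $\Psi(A)$. This commutes with $\tau$, and hence with $\Pi$. For $A$ and $B$ in $\EE(\tau)$, the sequence $\Theta_k(AB)-\Theta_k(A)\Theta_k(B)$ is quasicentral, so it tends strongly to zero on $\HH_a(\tau)$. As $\Theta_k$ preserves adjoints, $\Psi$ is a $*$-homomorphism. Clearly $\Psi(R)=R\Pi$ if $R$ commutes with $\tau$.

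Now apply this to the direct sum of the two representations and to the operator $A$ in the proof of Proposition~\ref{prop:two}. As there, $\Psi(A)$ is a partial isometry from $\HH_a(\tau)\oplus0$ onto $0\oplus\HH_a(\tau')$. The only non-zero entry of $\Theta_k(A)$ is the average in the statement.
\end{proof}

\begin{cor}\label{cor:entropy}
Let $\mu$ and $\mu'$ be ergodic invariant probability measures on $X$, and suppose that $\mu$ has positive entropy. If a unitary from $L^2(X,\mu)$ to $L^2(X,\mu')$ intertwines $u$ and the projections $P_a$ modulo the Macaev ideal, then $\mu=\mu'$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:entropy} and Theorem~\ref{thm:subshift}, the representation on $L^2(X,\mu)$ is equivalent to a subrepresentation of the one on $L^2(X,\mu')$. Restricting to $C(X)$ shows that $\mu$ is absolutely continuous with respect to $\mu'$. Both measures are ergodic, so they are equal.
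\end{proof}

\begin{thebibliography}{99}

\bibitem{CI} E.~Christensen and C.~Ivan. Spectral triples for AF $C^*$-algebras and metrics on the Cantor set. \emph{J. Operator Theory} 56 (2006), 17--46.

\bibitem{Con} A.~Connes. Compact metric spaces, Fredholm modules, and hyperfiniteness. \emph{Ergodic Theory Dynam. Systems} 9 (1989), 207--220.

\bibitem{CTV} Y.~de Cornulier, R.~Tessera and A.~Valette. Isometric group actions on Hilbert spaces: growth of cocycles. \emph{Geom. Funct. Anal.} 17 (2007), 770--792.

\bibitem{DV} G.~David and D.~Voiculescu. $s$-numbers of singular integrals for the invariance of absolutely continuous spectra in fractional dimensions. \emph{J. Funct. Anal.} 94 (1990), 14--26.

\bibitem{GK} I.~C. Gohberg and M.~G. Krein. \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}. American Mathematical Society, 1969.

\bibitem{JP} A.~Julien and I.~F. Putnam. Spectral triples for subshifts. \emph{J. Funct. Anal.} 270 (2016), 1031--1063.

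\bibitem{Kat} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1966.

\bibitem{Voi79} D.~Voiculescu. Some results on norm-ideal perturbations of Hilbert space operators. \emph{J. Operator Theory} 2 (1979), 3--37.

\bibitem{Voi81} D.~Voiculescu. Some results on norm-ideal perturbations of Hilbert space operators.~II. \emph{J. Operator Theory} 5 (1981), 77--100.

\bibitem{Voi91} D.~Voiculescu. Entropy of dynamical systems and perturbations of operators. \emph{Ergodic Theory Dynam. Systems} 11 (1991), 779--786.

\bibitem{VoiH} D.~Voiculescu. Hybrid normed ideal perturbations of $n$-tuples of operators. I, \emph{J. Geom. Phys.} 128 (2018), 169--176; II: weak wave operators, preprint, 2018.

\bibitem{Voi18} D.~Voiculescu. Commutants mod normed ideals. arXiv:1810.12497, 2018.

\bibitem{Voigt} J.~Voigt. Perturbation theory for commutative $m$-tuples of self-adjoint operators. \emph{J. Funct. Anal.} 25 (1977), 317--334.

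\bibitem{Xia98} J.~Xia. An analogue of the Kato--Rosenblum theorem for commuting tuples of self-adjoint operators. \emph{Comm. Math. Phys.} 198 (1998), 187--197.

\bibitem{Xia00} J.~Xia. Diagonalization and unitary equivalence modulo Schatten $p$-classes. \emph{J. Funct. Anal.} 175 (2000), 279--307.

\end{thebibliography}

\end{document}
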